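\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\Un}{{\rm U}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\HSp}{{\rm HSp}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
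\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}

\title[Sharp Herman-Avila-Bochi inequalities]
{Sharp Herman-Avila-Bochi inequalities for all partial sums of Lyapunov exponents of pseudo-unitary and hermitian-symplectic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\Un(c,d)$-cocycles, $c\geq d$, Sadel computed the average over a circle of rotations of the sum of the top $d$ Lyapunov exponents. We give optimal upper and lower bounds for the average sum of the top $k$ exponents, for every $k\leq d$ and every log-integrable cocycle. For $k=d$ the two bounds coincide. As a consequence, Herman's inequality holds for the $d$-th exponent up to an additive constant, whose best value is $\ln d+1-\ln\pi+o(1)$. We also compare the distribution of the exponents with that of a constant cocycle, and find the exact uniform lower bound on the singular values that forces all $d$ exponents to be positive for a set of angles of positive measure. The results hold, and remain optimal, for $\HSp(2d)$ and $\Sp(2d,\RR)$.
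\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lyapunov exponents can rarely be computed, but their averages over suitable families sometimes can. Herman \cite{Her} bounded from below the average exponent of an $\SL(2,\RR)$ cocycle composed with a rotation, and Avila and Bochi \cite{AB} showed that his bound is the exact value (see also \cite{BDD}). Sadel \cite{Sa} extended this formula to $\Un(c,d)$ and $\HSp(2d)$, where it gives the average of the sum of the top $d$ exponents.

His formula leaves open how this sum is shared among the exponents. In particular it does not say whether the $d$-th one is positive, which is what hyperbolicity requires. Xu's density theorem for these groups \cite{Xu} also concerns only the top exponent. Lower bounds on all $d$ exponents are known in special settings, for instance for analytic quasi-periodic cocycles at large coupling \cite{DK}.

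Here we find the optimal bounds for all partial sums, with no assumption on the base dynamics or on regularity. As in Herman's work, the tool is subharmonicity, but we use it in a different variable. We deform the cocycle holomorphically over a half-plane, so that it is pseudo-unitary on one part of the boundary and unitary on the rest. Sadel's formula applies on the first part, and on the second there is no growth.

\subsection{Pseudo-unitary cocycles}

Let $c\geq d\geq1$ and let $\Un(c,d)$ be the group preserving the hermitian form $\diag(\one_c,-\one_d)$. For $\Tt\in\Un(c,d)$ with singular values $\sigma_1\geq\sigma_2\geq\dots$ and for $j,k\leq d$ put
\[
 \gamma_j(\Tt)=\ln\sigma_j(\Tt)\geq0,\qquad \nu_j(\Tt)=\ln\cosh\gamma_j(\Tt),\qquad N_k(\Tt)=\sum_{j=1}^k\nu_j(\Tt).
\]
Let $f$ be a measure-preserving map of a probability space $(\XX,\mu)$. Throughout, $\Aa:\XX\to\Un(c,d)$ is any measurable map with $\ln\|\Aa\|\in L^1(\mu)$. We write
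\[
 \Uu_\theta=\pmat{e^{2\pi i\theta}\one_c&\nul\\ \nul&\one_d},\qquad
 \Aa^\theta_p(x)=\Uu_\theta\Aa(f^{p-1}x)\cdots\Uu_\theta\Aa(x),
\]
and
\[
 L_j(\theta)=\lim_{p\to\infty}\frac1p\int_\XX\ln\sigma_j(\Aa_p^\theta)\,d\mu,\qquad
 L^k=\sum_{j=1}^kL_j,\qquad n_j=\int_\XX\nu_j(\Aa)\,d\mu .
\]
For $\Tt_1,\dots,\Tt_p\in\Un(c,d)$ let $\Pi_\theta=\Uu_\theta\Tt_1\cdots\Uu_\theta\Tt_p$. Theorems 1.1 and 1.2 of \cite{Sa} give
\begin{align}
 \int_0^1L^d(\theta)\,d\theta&=n_1+\dots+n_d, \label{eq-HAB}\\
 \int_0^1N_d(\Pi_\theta)\,d\theta&=N_d(\Tt_1)+\dots+N_d(\Tt_p). \label{eq-HAB-fin}
\end{align}

We compare $\Aa$ with the constant cocycle $\Hh_\gamma=\smat{\cosh\gamma&\sinh\gamma\\ \sinh\gamma&\cosh\gamma}\in\Un(1,1)$. If $n=\ln\cosh\gamma$, the top exponent of $\Uu_\theta\Hh_\gamma$ is
\[
 \ell_n(\theta)=\operatorname{arcosh}\max\big(1,\,e^n|\cos\pi\theta|\big).
\]
This function is even, $1$-periodic and non-increasing on $[0,\frac12]$, and its mean is $n$. For real $k\in[0,d]$ define
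\[
 \Delta_{d,k}(n)=d\int_{-k/2d}^{k/2d}\big(\ell_n(\theta)-n\big)\,d\theta,\qquad
 C_{d,k}=d\int_{-k/2d}^{k/2d}\ln(2\cos\pi\theta)\,d\theta .
\]
We will see that $\Delta_{d,k}(n)$ is non-decreasing in $n$, vanishes at $n=0$ and tends to $C_{d,k}$ as $n\to\infty$.

\begin{theorem}\label{th-main}
For every $k=1,\dots,d$,
\begin{equation}\label{eq-main}
 \frac kd\sum_{j=1}^dn_j\;\leq\;\int_0^1L^k(\theta)\,d\theta\;\leq\;\sum_{j=1}^kn_j+\Delta_{d,k}(n_1).
\end{equation}
Both bounds are optimal. For every value of $n_1$ there is a constant cocycle with equality on the right for all $k$. For all values $n_1\geq\dots\geq n_d\geq0$ there is a periodic cocycle with equality on the left for all $k$.
\end{theorem}

Since $\Delta_{d,d}=0$, the case $k=d$ is \eqref{eq-HAB}. The left inequality is immediate from \eqref{eq-HAB}, so the substance lies in the right one. Subtracting it from \eqref{eq-HAB} for $k=d-1$ gives Herman's inequality for the $d$-th exponent.

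\begin{coro}\label{co-Herman}
One has
\[
 \int_0^1L_d(\theta)\,d\theta\;\geq\;\int_\XX\ln\frac{\sigma_d(\Aa)+\sigma_d(\Aa)^{-1}}2\,d\mu\;-\;C_{d,d-1},
\]
and the constant
\[
 C_{d,d-1}=-d\int_{-1/2d}^{1/2d}\ln|2\sin\pi\theta|\,d\theta=1+\ln\frac d\pi+O(d^{-2})
\]
is best possible for every $d$.
\end{coro}

In comparison, \eqref{eq-HAB} and submultiplicativity of the norm give the constant $(d-1)\ln2$.

The whole distribution of the exponents can also be controlled. Write $s_+=\max(s,0)$.

\begin{theorem}\label{th-dist}
For all $t\geq0$ and $n>0$,
\begin{align}
 \int_0^1\sum_{j=1}^d(L_j-t)_+\,d\theta&\leq d\int_0^1(\ell_{n_1}-t)_+\,d\theta, \label{eq-convex}\\
 \int_0^1\sum_{j=1}^d\min(L_j,t)\,d\theta&\geq
 \int_\XX\sum_{j=1}^d\min\Big(1,\frac{\nu_j(\Aa)}n\Big)d\mu\;\int_0^1\min(\ell_n,t)\,d\theta. \label{eq-concave}
\end{align}
\end{theorem}

By integration in $t$, \eqref{eq-convex} extends to all convex non-decreasing functions of the exponents, and \eqref{eq-concave} to all concave non-decreasing functions that vanish at $0$.

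\begin{coro}\label{co-threshold}
Let $n>0$.
\begin{enumerate}
\item[(i)] If $\nu_d(\Aa)\geq n$ almost everywhere, then for $0\leq k<d$
\[
 \int_0^1(L_{k+1}+\dots+L_d)\,d\theta\geq2d\int_{k/2d}^{1/2}\ell_n\,d\theta,
\]
and equality can occur. In particular, $L_d>0$ on a set of positive measure if $e^n\sin\frac\pi{2d}>1$. If $e^n\sin\frac\pi{2d}\leq1$, then $L_d$ may vanish identically.
\item[(ii)] If $1\leq k<d$ and $\nu_k(\Aa)\geq n\geq\nu_{k+1}(\Aa)$ almost everywhere, then \eqref{eq-main} holds with $\Delta_{d,k}(n)$ in place of $\Delta_{d,k}(n_1)$.
\end{enumerate}
\end{coro}

These statements come from two inequalities for finite products. For a square matrix $X$ let $\Mm(X)=\sum_i(\ln\sigma_i(X))_+$. For $0<\beta<1$ and $\nu=\ln\cosh\gamma$, $\gamma\geq0$, let
\begin{gather*}
 g_\beta(\nu,\theta)=-\frac12\ln\Big(e^{-2\nu}+(1-e^{-2\nu})\frac{\beta^2}{\cos^2\pi\theta}\Big),\\
 G^\pm_\beta(\nu)=\int_{-1/2}^{1/2}\big(\pm g_\beta(\nu,\theta)\big)_+\,d\theta,\qquad
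 t_\beta(\nu)=\operatorname{arsinh}(\beta\sinh\gamma).
\end{gather*}

\begin{theorem}\label{th-fin}
There is a constant $C$, depending only on $c$, with the following property. Let $\Tt_1,\dots,\Tt_p\in\Un(c,d)$ and $\nu_{mj}=\nu_j(\Tt_m)$.
\begin{enumerate}
\item[(a)] For $0<\beta<1$ and $t_1,\dots,t_p\geq0$,
\[
 \int_0^1\Mm\big(e^{-t_1-\dots-t_p}\Pi_\theta\big)\,d\theta\leq C+\sum_{m=1}^p\sum_{j=1}^d
 \Big[G^+_\beta(\nu_{mj})+\big(t_\beta(\nu_{mj})-t_m\big)_+\Big].
\]
\item[(b)] For $n>0$ and $t\geq0$,
\[
 \int_0^1\Mm\big(e^{-pt}\Pi_\theta\big)\,d\theta\leq C+\sum_{m=1}^p\sum_{j=1}^d
 \Big[\nu_{mj}-\min\Big(1,\frac{\nu_{mj}}n\Big)\int_0^1\min(\ell_n,t)\,d\theta\Big].
\]
\end{enumerate}
\end{theorem}

The cocycles that attain our bounds are direct sums of $\Un(1,1)$-cocycles. One might expect direct sums to remain extremal when all singular values are prescribed separately. This is false.

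\begin{prop}\label{prop-counter}
There are $d$ and $\Tt\in\Un(d,d)$ such that $\int_0^1L_1\,d\theta$ is strictly larger for the constant cocycle $\Tt$ than for any direct sum of $\Un(1,1)$ matrices with the same singular values as $\Tt$. Moreover, the right side of \eqref{eq-convex} cannot be replaced by $\sum_j\int_0^1(\ell_{n_j}-t)_+\,d\theta$.
\end{prop}

\begin{rem}
We do not determine the supremum of $\int L^k$ for prescribed unequal $n_1,\dots,n_d$. Nor do we know whether $\Delta_{d,k}(n_1)$ can always be replaced by $\Delta_{d,k}(n_{k+1})$. By Corollary~\ref{co-threshold}, it can if the singular values of $\Aa(x)$ do not depend on $x$.
\end{rem}

Comparing integrals over sets of given measure is the idea behind Baernstein's star function \cite{Ba}. For $d=1$, the Thouless formula turns \eqref{eq-convex} into an extremal problem for bounded starlike functions, of the kind treated in \cite{Ba,BL}. Our proofs do not use univalent functions. The proof of Theorem~\ref{th-fin}(b) adapts Littlewood's subordination principle to matrices.

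\subsection{Hermitian-symplectic cocycles}

The group $\HSp(2d)$ consists of the matrices with $\Tt^*J\Tt=J$, where $J=\smat{\nul&\one_d\\-\one_d&\nul}$. The unitary matrix $\Cc=\frac1{\sqrt2}\smat{\one_d&i\one_d\\ \one_d&-i\one_d}$ conjugates it to $\Un(d,d)$, and
\[
 \Rr_\theta:=e^{-i\pi\theta}\Cc^*\Uu_\theta\Cc=\pmat{\cos(\pi\theta)\one_d&-\sin(\pi\theta)\one_d\\ \sin(\pi\theta)\one_d&\cos(\pi\theta)\one_d}.
\]
So all the results above hold for the families $\Rr_\theta\Aa$ with $\Aa:\XX\to\HSp(2d)$. They are optimal already in $\Sp(2d,\RR)$. Indeed, up to a phase in each block, the extremal cocycles of Section~\ref{sec-ext} become direct sums of the real matrices $\Rr_{\theta_0}\diag(e^\gamma,e^{-\gamma})$.

\section{Structure of the extremal cocycles}\label{sec-ext}

In a direct sum of $d$ matrices of size $2\times2$, the $j$-th summand acts on the coordinates $j$ and $c+j$, and the remaining $c-d$ coordinates are fixed. Let $K=\Un(c)\times\Un(d)$. Its elements commute with $\Uu_\theta$. Every $\Tt\in\Un(c,d)$ has a decomposition \cite[Theorem 2.1]{Sa}
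\begin{equation}\label{eq-KAK}
 \Tt=W\Big(\bigoplus_{j=1}^d\Hh_{\gamma_j(\Tt)}\Big)W',\qquad W,W'\in K.
\end{equation}
In particular, the lower right $d\times d$ block of $\Tt$ has the singular values $e^{\nu_j(\Tt)}$.

For $n=\ln\cosh\gamma$ consider the constant cocycle
\begin{equation}\label{eq-ext}
 \Aa=\bigoplus_{j=1}^d\Uu_{j/d}\Hh_\gamma .
\end{equation}
Here all $n_j$ equal $n$, and $L_1(\theta),\dots,L_d(\theta)$ are the numbers $\ell_n(\theta+j/d)$ in decreasing order. For almost every $\theta$, exactly $k$ of the points $\theta+j/d$ lie in $[-\frac k{2d},\frac k{2d}]$ modulo $1$, and they give the $k$ largest values. Hence
\[
 \int_0^1L^k\,d\theta=d\int_{-k/2d}^{k/2d}\ell_n\,d\theta=kn+\Delta_{d,k}(n).
\]
This is equality on the right of \eqref{eq-main} and in Corollary~\ref{co-threshold}(i). If $e^n\sin\frac\pi{2d}\leq1$, then $L_d\equiv0$.

For $k<d$ we have $\ell_n-n\to\ln(2\cos\pi\theta)$ uniformly on $|\theta|\leq\frac k{2d}$ as $n\to\infty$. So $\Delta_{d,k}(n)\to C_{d,k}$, and the constant in Corollary~\ref{co-Herman} cannot be lowered. For $k=d$ both quantities vanish.

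Next, given $n_j=\ln\cosh\gamma_j$, take $\XX=\ZZ/d\ZZ$, $f(x)=x+1$ and $\Aa(x)=\bigoplus_j\Hh_{\gamma_{j+x}}$, with indices modulo $d$. The summands differ only by a shift of the base, so $L_1=\dots=L_d$. By \eqref{eq-HAB} there is equality on the left of \eqref{eq-main}.

The following lemma links $\ell_n$ to the functions in Theorem~\ref{th-fin}.

\begin{lemma}\label{lem-G}
\begin{enumerate}
\item[(i)] $G^\pm_\beta$ are concave and non-decreasing, and $G^\pm_\beta(0)=0$.
\item[(ii)] $G^+_\beta(\nu)-G_\beta^-(\nu)=\nu-t_\beta(\nu)$.
\item[(iii)] $G^+_\beta(\nu)=\int_0^1(\ell_\nu-t_\beta(\nu))_+\,d\theta$.
\item[(iv)] For $\kappa\in[0,d]$,
\begin{align*}
 \Delta_{d,\kappa}(n)&=\min_{t\geq0}\Big[\kappa(t-n)+d\int_0^1(\ell_n-t)_+\,d\theta\Big]\\
 &=\inf_{0<\beta<1}\big[\kappa\,G^-_\beta(n)+(d-\kappa)\,G^+_\beta(n)\big],
\end{align*}
and the minimum is attained at $t=\ell_n(\frac\kappa{2d})$. In particular, $\Delta_{d,\kappa}$ is non-decreasing.
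\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a=\beta^2/\cos^2\pi\theta$. If $a\leq1$, then $g_\beta=-\frac12\ln(a+(1-a)e^{-2\nu})$ is concave and non-decreasing in $\nu$ and vanishes at $0$. If $a>1$, the same holds for $-g_\beta=\frac12\ln(a-(a-1)e^{-2\nu})$.

The other claims are trivial at $0$, so let $\gamma>0$.

(ii) Put $s=\sinh\gamma$, $\tau=\tanh\gamma$ and $\xi=\sqrt{\beta^2+s^{-2}}$. Then
\begin{equation}\label{eq-xi}
 \tau(\xi\pm\beta)=e^{\pm t_\beta(\nu)-\nu},\qquad g_\beta(\nu,\theta)=-\ln\big(\tau\,|\xi+i\beta\tan\pi\theta|\big).
\end{equation}
The map $\theta\mapsto i\beta\tan\pi\theta$ sends $d\theta$ to the harmonic measure of the right half-plane at the point $\beta$. Hence $\int g_\beta\,d\theta=-\ln(\tau(\xi+\beta))=\nu-t_\beta(\nu)$.

(iii) Both sides tend to $0$ as $\beta\to1$, so we compare derivatives in $\beta$. Write $t=t_\beta(\nu)$, so that $\partial_\beta t=s/\cosh t$. The substitution $y=\tan\pi\theta$ gives
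\[
 \partial_\beta G^+_\beta=-\int_{\cos\pi\theta\geq\beta}\frac{s^2\beta\,d\theta}{\cos^2\pi\theta+s^2\beta^2}
 =-\frac2\pi\,\frac s{\cosh t}\,\arctan\frac{s\sqrt{1-\beta^2}}{\cosh t}.
\]
Since $\cosh^2t+s^2(1-\beta^2)=\cosh^2\gamma$, the last angle is $\arccos(\cosh t/\cosh\gamma)$. This is $\frac\pi2$ times the measure of $\{\ell_\nu>t\}$ in one period. So the derivatives agree.

(iv) For $t\geq0$ we have
\[
 d\int_0^1(\ell_n-t)_+\,d\theta\geq d\int_{-\kappa/2d}^{\kappa/2d}(\ell_n-t)\,d\theta=\Delta_{d,\kappa}(n)-\kappa(t-n),
\]
with equality at $t=\ell_n(\frac\kappa{2d})\in[0,\gamma]$, where $n=\ln\cosh\gamma$. By (ii) and (iii) the two brackets agree for $t=t_\beta(n)$, and these values of $t$ fill $(0,\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-counter}]
Let $Q=\diag(1,\frac12)$, $P=\smat{0&\eta\\ \eta&0}$ with $\eta$ real, and $I=[-\frac{\sqrt3}2,\frac{\sqrt3}2]$. Define
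\[
 \Tt_\varepsilon=\diag(e^{i\varepsilon P},e^{-i\varepsilon P})\,(\Hh_\varepsilon\oplus\Hh_{\varepsilon/2})\in\Un(2,2).
\]
For $\pi\theta=\varepsilon\lambda$ we have, uniformly in $\lambda\in I$,
\[
 e^{-i\pi\theta}\Uu_\theta\Tt_\varepsilon=\one+\varepsilon X(\lambda)+O(\varepsilon^2),\qquad
 X(\lambda)=\pmat{i(\lambda+P)&Q\\Q&-i(\lambda+P)}.
\]
Passing from the coordinates $(x,y)$ to $x\pm iy$ shows that the eigenvalues of $X(\lambda)$ are the two square roots of each eigenvalue of $(Q+\lambda+P)(Q-\lambda-P)$. This matrix has trace $\frac54-2\lambda^2-2\eta^2$ and determinant $(1-\lambda^2)(\frac14-\lambda^2)-\eta^2(1+2\lambda^2)+\eta^4$. For small $\eta$ it therefore has a positive eigenvalue
\[
 \chi(\lambda)=1-\lambda^2+\tfrac43\eta^2(4\lambda^2-1)+O(\eta^4),\qquad\lambda\in I.
\]
Consequently
\[
 \int_I\sqrt{\chi}\,d\lambda-\int_I\sqrt{1-\lambda^2}\,d\lambda=\frac23\Big(\frac{2\pi}3-\sqrt3\Big)\eta^2+O(\eta^4).
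\]
Fix a small $\eta$ for which this is positive.

For a large integer $M$ let $\varepsilon=\pi/(\sqrt3M)$, $d=2M$ and $\Tt=\bigoplus_{j=1}^M\Uu_{j/M}\Tt_\varepsilon\in\Un(d,d)$. The translates of $\frac\varepsilon\pi I$ by multiples of $1/M$ tile the circle. Using one summand on each translate, we get
\[
 \int_0^1L_1\,d\theta\geq\frac\varepsilon{\sqrt3}\Big(\int_I\sqrt\chi\,d\lambda+o(1)\Big),\qquad M\to\infty.
\]

On the other hand, $L_1\leq t+\sum_j(L_j-t)_+$ for every cocycle. Take $t=\varepsilon/2$. The non-negative exponents of a direct sum with the singular values of $\Tt$ are translates of the $\ell_{n_j}$. Of these, $M$ are at most $t$, and the other $M$ have $n_j=\ln\cosh\varepsilon$. Within the period centered at $0$, the function $\varepsilon^{-1}\ell_{\ln\cosh\varepsilon}(\varepsilon\lambda/\pi)$ is supported in $|\lambda|\leq1$, where it tends boundedly to $\sqrt{1-\lambda^2}$. Thus
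\[
 t+\sum_{j=1}^d\int_0^1(\ell_{n_j}-t)_+\,d\theta=\frac\varepsilon{\sqrt3}\Big(\int_I\sqrt{1-\lambda^2}\,d\lambda+o(1)\Big).
\]
Both claims follow for large $M$.
\end{proof}

\section{Analytic deformation into the unitary group}\label{sec-def}

We have $\Mm(X)=\ln\|\bigoplus_{k\geq0}\Lambda^kX\|$. Hence $\Mm$ is continuous and plurisubharmonic, and $\Mm(XY)\leq\Mm(X)+\Mm(Y)$. It is additive over direct sums and unchanged by unitary factors.

In both parts of Theorem~\ref{th-fin} we may assume $c=d$. Indeed, replacing $\Tt_m$ by $\diag(\Tt_m,\one_{c-d})\in\Un(c,c)$ changes neither side. By \eqref{eq-KAK} and continuity we may then assume that all $\nu_{mj}$ are positive.

We first deform a single block. Fix $0<\beta<1$ and let
\[
 h(\zeta)=\sqrt{1-\beta^2+\zeta^2},\qquad \re\zeta>0,
\]
with the principal root. This function is holomorphic, it extends continuously to the imaginary axis, and $h(\beta)=1$. Given $\gamma>0$ and $t\geq0$, let $\nu=\ln\cosh\gamma$, take $\tau$ and $\xi>\beta$ as in \eqref{eq-xi}, and put
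\[
 b(\zeta)=\Big|\frac{\xi-\zeta}{\xi+\zeta}\Big|,\qquad \alpha=\frac{t-t_\beta(\nu)}{2t_\beta(\nu)}\geq-\frac12 .
\]
For $\re\zeta\geq0$, $\zeta\neq\xi$, consider the circle of matrices
\[
 \mathcal F_{\gamma,t}(\zeta)=\Big\{w\pmat{1&\tau h(\zeta)\\ \tau h(\zeta)&1}\;:\;w\in\CC,\ |w|=\frac{b(\zeta)^\alpha}{\tau|\xi+\zeta|}\Big\}
\]
and the function $v_{\gamma,t}(\zeta)=(-\alpha)_+\ln b(\zeta)$.

\begin{lemma}\label{lem-block}
\begin{enumerate}
\item[(i)] $e^{-t}\Hh_\gamma\in\mathcal F_{\gamma,t}(\beta)$ and $v_{\gamma,t}(\beta)=-(t_\beta(\nu)-t)_+$.
\item[(ii)] $\Mm(X)+v_{\gamma,t}(\zeta)$ is bounded above, uniformly in $\zeta$ and $X\in\mathcal F_{\gamma,t}(\zeta)$.
\item[(iii)] Let $\zeta=i\beta\tan\pi\phi$ with $|\phi|<\frac12$, and $X\in\mathcal F_{\gamma,t}(\zeta)$. Then $v_{\gamma,t}(\zeta)=0$. If $\cos\pi\phi\geq\beta$, then $X\in\Un(1,1)$ and $\nu_1(X)=g_\beta(\nu,\phi)$. If $\cos\pi\phi<\beta$, then $X$ is unitary.
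\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-xi}, $b(\beta)=e^{-2t_\beta(\nu)}$, and $|w|=e^{\nu-t}$ at $\zeta=\beta$. This gives (i).

From $1-\tau^2h^2=\tau^2(\xi^2-\zeta^2)$ we get $|\det X|=b^{2\alpha+1}\leq1$. Since $(1+|h(\zeta)|)/|\xi+\zeta|$ is bounded, $\|X\|\leq{\rm const}\cdot b^\alpha$. Now (ii) follows from $\Mm(X)=\max(0,\ln\|X\|,\ln|\det X|)$.

In (iii) we have $b=1$, $h^2=1-\beta^2/\cos^2\pi\phi$ and $|w|^2(1-\tau^2h^2)=1$. Also $|w|=e^{g_\beta(\nu,\phi)}$ by \eqref{eq-xi}. If $h$ is real, $X$ is a phase times $\Hh_{\gamma'}$ with $\cosh\gamma'=|w|$. If $h$ is imaginary, $X$ is unitary.
\end{proof}

The essential point is that the alternative in (iii) does not depend on $\gamma$ or $t$. All blocks of all factors therefore change type at the same boundary points.

\begin{proof}[Proof of Theorem~\ref{th-fin}(a)]
Write $\Tt_m=W_m(\bigoplus_j\Hh_{\gamma_{mj}})W_m'$ as in \eqref{eq-KAK}. Define
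\[
 \Psi(\zeta)=\max\int_0^1\Mm\big(\Uu_\theta\widetilde\Tt_1\cdots\Uu_\theta\widetilde\Tt_p\big)\,d\theta,
 \qquad\widetilde\Tt_m=W_m\Big(\bigoplus_jX_{mj}\Big)W_m',
\]
where the maximum is over all $X_{mj}\in\mathcal F_{\gamma_{mj},t_m}(\zeta)$.

Away from the finitely many points $\xi_{mj}$, each of these circles consists locally of the unimodular multiples of one holomorphic matrix function. So $\Psi$ is locally the maximum of a compact family of continuous subharmonic functions. It is thus subharmonic there, and it is continuous up to the imaginary axis. By Lemma~\ref{lem-block}(ii) and subadditivity of $\Mm$, the function
\[
 u=\Psi+\sum_{m,j}v_{\gamma_{mj},t_m}
\]
is bounded above. Hence it extends subharmonically across the points $\xi_{mj}$, and it is at most the Poisson integral of its boundary values:
\[
 u(\beta)\leq\int_{-1/2}^{1/2}\Psi(i\beta\tan\pi\phi)\,d\phi .
\]

If $\cos\pi\phi<\beta$, all $\widetilde\Tt_m$ are unitary and the integrand vanishes. Otherwise they all lie in $\Un(d,d)$, where $\Mm\leq N_d+d\ln2$. Then \eqref{eq-HAB-fin} bounds the integrand by $d\ln2+\sum_{m,j}g_\beta(\nu_{mj},\phi)$. Therefore
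\[
 u(\beta)\leq d\ln2+\sum_{m,j}G^+_\beta(\nu_{mj}).
\]
By Lemma~\ref{lem-block}(i),
\[
 u(\beta)\geq\int_0^1\Mm(e^{-t_1-\dots-t_p}\Pi_\theta)\,d\theta-\sum_{m,j}\big(t_\beta(\nu_{mj})-t_m\big)_+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main} and of \eqref{eq-convex}]
The left inequality in \eqref{eq-main} follows from $L^k\geq\frac kdL^d$ and \eqref{eq-HAB}. Optimality was shown in Section~\ref{sec-ext}.

For the upper bounds, let $k(\cdot):[0,1]\to\{0,\dots,d\}$ be measurable with mean $\kappa$. Put $w_j=\min(1,(\kappa-j+1)_+)$, so that $\sum_jw_j=\kappa$. We claim that
\begin{equation}\label{eq-star}
 \int_0^1L^{k(\theta)}(\theta)\,d\theta\leq\sum_{j=1}^dw_jn_j+\Delta_{d,\kappa}(n_1).
\end{equation}
We may assume $\kappa>0$. Fix $\beta$, write $\nu_j=\nu_j(\Aa(x))$, and let $t(x)=t_\beta(\nu_{\lceil\kappa\rceil})$. This function is integrable, as $0\leq t(x)\leq\ln\|\Aa(x)\|$. Since $t_\beta$ is increasing,
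\begin{equation}\label{eq-w}
 \kappa\,t(x)+\sum_j\big(t_\beta(\nu_j)-t(x)\big)_+=\sum_jw_j\,t_\beta(\nu_j).
\end{equation}
By subadditivity, for all $k$, $p$ and $\theta$,
\begin{equation}\label{eq-sub}
\begin{aligned}
 L^k(\theta)&\leq\frac1p\int_\XX\ln\|\Lambda^k\Aa^\theta_p\|\,d\mu\\
 &\leq k\int_\XX t\,d\mu+\frac1p\int_\XX\Mm\big(e^{-t(x)-\dots-t(f^{p-1}x)}\Aa^\theta_p(x)\big)\,d\mu(x).
\end{aligned}
\end{equation}
Put $k=k(\theta)$, integrate over $\theta$, apply Theorem~\ref{th-fin}(a) and let $p\to\infty$. With \eqref{eq-w} and Lemma~\ref{lem-G}(ii) this gives
\begin{align*}
 \int_0^1L^{k(\theta)}(\theta)\,d\theta&\leq\int_\XX\sum_j\big[w_j\,t_\beta(\nu_j)+G^+_\beta(\nu_j)\big]\,d\mu\\
 &=\int_\XX\sum_j\big[w_j\nu_j+w_jG^-_\beta(\nu_j)+(1-w_j)G^+_\beta(\nu_j)\big]\,d\mu\\
 &\leq\sum_jw_jn_j+\kappa\,G^-_\beta(n_1)+(d-\kappa)\,G^+_\beta(n_1).
\end{align*}
The last step uses Lemma~\ref{lem-G}(i), Jensen's inequality and $n_j\leq n_1$. Taking the infimum over $\beta$ proves \eqref{eq-star}, by Lemma~\ref{lem-G}(iv).

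A constant function $k(\cdot)$ gives \eqref{eq-main}. For a number $t\geq0$, the choice $k(\theta)=\#\{j\leq d:L_j(\theta)>t\}$ gives
\[
 \int_0^1\sum_j(L_j-t)_+\,d\theta\leq\Delta_{d,\kappa}(n_1)-\kappa(t-n_1)\leq d\int_0^1(\ell_{n_1}-t)_+\,d\theta,
\]
again by Lemma~\ref{lem-G}(iv).
\end{proof}

\section{Subordination of matrix-valued Schur functions}

It remains to prove Theorem~\ref{th-fin}(b) and its consequences. By continuity let $t>0$, and put $r=e^{-t}$ and $a=e^{-n}$. Integrals in $du$ and $dv$ are normalized integrals over the unit circle.

A Schur function is a holomorphic map $\Theta$ from the unit disk to the $q\times q$ matrices of norm at most $1$. Define
\[
 J(\Theta)=qt-\int\Mm\big(r^{-1}\Theta(ru)\big)\,du=\int\sum_{j=1}^q\min\big(t,-\ln\sigma_j(\Theta(ru))\big)\,du .
\]
Let $\varphi_a(z)=(a-z)/(1-az)$ and $\psi=J(\varphi_a)$.

We use the standard M\"obius maps of the matrix ball (see \cite{Ha}). For $\|X\|<1$,
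\[
 \varphi_X(Y)=(\one-XX^*)^{-1/2}(X-Y)(\one-X^*Y)^{-1}(\one-X^*X)^{1/2}
\]
is a holomorphic involution of $\{\|Y\|<1\}$ that exchanges $\nul$ and $X$, and
\[
 \one-\varphi_X(Y)^*\varphi_X(Y)=E^*E,\qquad E=(\one-Y^*Y)^{1/2}(\one-X^*Y)^{-1}(\one-X^*X)^{1/2}.
\]
Exchanging $X$ and $Y$ replaces $E$ by $E^*$. Hence
\begin{equation}\label{eq-sym}
 \varphi_X(Y)\ \text{ and }\ \varphi_Y(X)\ \text{ have the same singular values.}
\end{equation}

\begin{lemma}\label{lem-Schur}
Let $\Theta$ be a Schur function such that $\Theta(0)$ has the singular values $e^{-\nu_1},\dots,e^{-\nu_q}\in(0,1)$. Then $J(\Theta)\geq\psi\sum_j\min(1,\nu_j/n)$.
\end{lemma}

\begin{proof}
We prove the bound for two special classes of Schur functions and then interpolate. Note that constant unitary factors do not change $J$.

\emph{Step 1: $\Theta(0)=a\one$.} Then $\Theta=\varphi_a(F)$ for a Schur function $F$ with $F(0)=\nul$, and $\|F(ru)\|\leq r$ by the Schwarz lemma. Given $\varepsilon>0$, choose a polynomial $P$ with
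\[
 0\leq\re P(u)-\big(\ln|r^{-1}\varphi_a(ru)|\big)_+\leq\varepsilon\qquad\text{for }|u|=1.
\]
The plurisubharmonic function $Y\mapsto\Mm(r^{-1}\varphi_a(rY))-\re\operatorname{tr}P(Y)$ is non-positive on unitary matrices, by the spectral theorem. It is then non-positive on all contractions: write $Y=W\diag(y_1,\dots,y_q)W'$ with unitary $W,W'$ and apply the maximum principle in each $y_j$. Inserting $Y=r^{-1}F(ru)$ and integrating, the mean value property gives
\[
 \int\Mm(r^{-1}\Theta(ru))\,du\leq q\re P(0)\leq q(t-\psi+\varepsilon).
\]
So $J(\Theta)\geq q\psi$.

\emph{Step 2: $\Theta(0)$ has $s$ singular values equal to $a$, and the others equal $1$.} We may assume $\Theta(0)=\diag(a\one_s,\one)$. By the maximum principle the last $q-s$ diagonal entries of $\Theta$ are identically $1$. As $\|\Theta\|\leq1$, it follows that $\Theta=\diag(\Theta',\one)$. Step 1 gives $J(\Theta)=J(\Theta')\geq s\psi$.

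\emph{Step 3: the general case.} We may assume $X:=\Theta(0)=\diag(e^{-\nu_j})$. By the maximum principle $\|\Theta\|<1$ on the disk. So $\Theta=\varphi_X\circ F$, where $F=\varphi_X\circ\Theta$ vanishes at $0$. For $x$ in the closed unit polydisk of $\CC^q$ put
\[
 V(x)=qt-\int\Mm\big(r^{-1}\varphi_{F(ru)}(\diag\,x)\big)\,du .
\]
This function is continuous, and superharmonic in each $x_j$. By \eqref{eq-sym}, $V(x)=J(\varphi_{\diag\,x}\circ F)$ on the open polydisk.

Suppose that $|x_j|\in\{a,1\}$ for all $j$. By Montel's theorem, $\varphi_{\rho\,\diag\,x}\circ F$ converges locally uniformly, along a sequence $\rho\uparrow1$, to a Schur function with value $\diag\,x$ at $0$. Step 2 then gives
\[
 V(x)\geq\psi\sum_j\frac{\ln|x_j|}{\ln a}.
\]
The right side is harmonic in each variable. By the minimum principle, applied to one variable at a time, the inequality holds whenever $a\leq|x_j|\leq1$ for all $j$. Applying the minimum principle on the disk $|x_j|\leq a$ for each $j$ with $\nu_j>n$ now yields
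\[
 J(\Theta)=V(e^{-\nu_1},\dots,e^{-\nu_q})\geq\psi\sum_j\min(1,\nu_j/n).\qedhere
\]
\end{proof}

For a matrix $X$ with eigenvalues $\lambda_i$ let $\Ee(X)=\sum_i(\ln|\lambda_i|)_+$. By Jensen's formula and Weyl's inequalities,
\[
 \Ee(X)=\int\ln|\det(\one-vX)|\,dv\leq\Mm(X).
\]

\begin{lemma}\label{lem-one}
One has $\psi=\int_0^1\min(\ell_n,t)\,d\theta$. If $\Tt\in\Un(q,q)$ and $\nu_q(\Tt)>0$, then
\[
 \int_0^1\Ee(r\,\Uu_\theta\Tt)\,d\theta\leq\sum_{j=1}^q\Big[\nu_j(\Tt)-\psi\min\Big(1,\frac{\nu_j(\Tt)}n\Big)\Big].
\]
\end{lemma}

\begin{proof}
Let $\Tt=\smat{A&B\\C&D}$. If $\Tt(x,y)=(x',y')$, then $|x'|^2+|y|^2=|x|^2+|y'|^2$. So the scattering matrix $(x,y')\mapsto(x',y)$, namely
\[
 \pmat{S_{11}&S_{12}\\S_{21}&S_{22}}=\pmat{A-BD^{-1}C&BD^{-1}\\-D^{-1}C&D^{-1}},
\]
is unitary. For $|z|<1$, the matrix $\Theta(z)=S_{22}+zS_{21}(\one-zS_{11})^{-1}S_{12}$ sends $y'$ to $y$ under the constraint $x=zx'$. Hence $\Theta$ is a Schur function, and $\Theta(0)=D^{-1}$ has the singular values $e^{-\nu_j(\Tt)}$. The identity
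\[
 \pmat{\one-zA&-zB\\-wC&\one-wD}\pmat{\one&\nul\\-D^{-1}C&D^{-1}}=\pmat{\one-zS_{11}&-zS_{12}\\S_{21}&S_{22}-w}
\]
gives
\[
 \det\big(\one-\diag(z\one,w\one)\Tt\big)=\det D\,\det(\one-zS_{11})\,\det(\Theta(z)-w).
\]
We average the logarithm of the modulus over $|z|=|w|=r$. The factor $\det(\one-zS_{11})$ contributes $0$, so
\[
 \int_0^1\Ee(r\,\Uu_\theta\Tt)\,d\theta=N_q(\Tt)-qt+\int\Ee(r^{-1}\Theta(ru))\,du\leq N_q(\Tt)-J(\Theta).
\]
Lemma~\ref{lem-Schur} now gives the inequality.

For $\Tt=\Hh_\gamma$ with $\ln\cosh\gamma=n$ we have $\Theta=\varphi_a$, and the last display is an equality. It reads $\int_0^1(\ell_n-t)_+\,d\theta=n-\psi$, which identifies $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-fin}(b)]
As in Section~\ref{sec-def}, let $c=d$ and all $\nu_{mj}>0$. Denote the double sum in the statement by $\Sigma$.

Define $\Tt$ on $(\CC^{2d})^p$ by $(\Tt y)_m=\Tt_my_{m+1}$, with indices modulo $p$. After reordering the coordinates, $\Tt\in\Un(pd,pd)$, and its numbers $\nu_j(\Tt)$ are the $\nu_{mj}$. The matrix $(\Uu_\theta\Tt)^p$ is block diagonal, with $p$ blocks similar to $\Pi_\theta$. So $\Ee(r\,\Uu_\theta\Tt)=\Ee(r^p\Pi_\theta)$. Apply Lemma~\ref{lem-one}, with $\Tt_1$ replaced by $W\Tt_1$, to get
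\begin{equation}\label{eq-E}
 \int_0^1\Ee(r^pW\Pi_\theta)\,d\theta\leq\Sigma\qquad\text{for every }W\in K.
\end{equation}

We pass to singular values by averaging over $W$. Every unitary matrix is a product, in a fixed pattern, of diagonal unitaries and rotations of coordinate planes. So there is a map $z\mapsto W(z)$ from a torus onto $K$ whose entries are Laurent polynomials. Fix $\theta$ and let
\[
 P(z)=\det(\one+r^pW(z)\Pi_\theta).
\]
Its degree is bounded in terms of $d$. By Mahler's inequality \cite{Ma}, $\ln\max|P|\leq\int\ln|P|\,dz+C'$, where the maximum and the mean are over the torus and $C'$ depends only on $d$.

By \eqref{eq-KAK}, $W(z)\Pi_\theta$ is positive definite for some $z$, and so $\ln\max|P|\geq\Mm(r^p\Pi_\theta)$. Also $\ln|P(z)|\leq\Ee(r^pW(z)\Pi_\theta)+2d\ln2$. Thus
\[
 \Mm(r^p\Pi_\theta)\leq C'+2d\ln2+\int\Ee(r^pW(z)\Pi_\theta)\,dz .
\]
Integrating over $\theta$ and using \eqref{eq-E} completes the proof.
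\end{proof}

\begin{proof}[Proof of \eqref{eq-concave} and of Corollary~\ref{co-threshold}]
Let $m=\int_\XX\sum_j\min(1,\nu_j(\Aa)/n)\,d\mu$. By \eqref{eq-sub} with constant $t$,
\[
 \sum_j(L_j(\theta)-t)_+=\max_{0\leq k\leq d}\big(L^k(\theta)-kt\big)\leq\frac1p\int_\XX\Mm(e^{-pt}\Aa^\theta_p)\,d\mu .
\]
Integrate over $\theta$, apply Theorem~\ref{th-fin}(b) and let $p\to\infty$. This gives
\[
 \int_0^1\sum_j(L_j-t)_+\,d\theta\leq\sum_jn_j-m\psi .
\]
Subtracting from \eqref{eq-HAB} proves \eqref{eq-concave}.

For the corollary take $t=\ell_n(\frac k{2d})\geq0$ and $\psi=\int_0^1\min(\ell_n,t)\,d\theta\leq n$. By Lemma~\ref{lem-G}(iv),
\[
 d\psi-kt=(d-k)n-\Delta_{d,k}(n)=2d\int_{k/2d}^{1/2}\ell_n\,d\theta .
\]
Since $L_{k+1}+\dots+L_d\geq\sum_j\min(L_j,t)-kt$ and $m\leq d$, inequality \eqref{eq-concave} gives
\[
 \int_0^1(L_{k+1}+\dots+L_d)\,d\theta\geq d\psi-kt-(d-m)\psi\geq(m-k)n-\Delta_{d,k}(n).
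\]
In case (i) we have $m=d$, which is the stated bound. For $k=d-1$ it is positive exactly when $e^n\sin\frac\pi{2d}>1$, and the cocycle \eqref{eq-ext} shows optimality. In case (ii) we have $(m-k)n=n_{k+1}+\dots+n_d$, and the claim follows by subtracting from \eqref{eq-HAB}.
\end{proof}

\end{document}
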